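\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand\CC{\mathbb C}
\newcommand\NN{\mathbb N}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\cD{\mathcal D}
\newcommand\cJ{\mathcal J}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cT{\mathcal T}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\lct{lct}
\DeclareMathOperator\dv{div}
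\DeclareMathOperator\ad{ad}
\DeclareMathOperator\re{Re}

\begin{document}

\title[Bernstein--Sato polynomials on normal varieties]{Bernstein--Sato polynomials and jumping coefficients on normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal on an affine variety of klt type. We show that the log canonical threshold $\lambda$ of $I$, and every jumping coefficient in $[\lambda,\lambda+1)$, is a root of $b_I(-s)$, where $b_I$ is the Bernstein--Sato polynomial defined by Grothendieck's differential operators. We prove the same statement for the first unit interval of jumping coefficients on every normal $\QQ$-Gorenstein variety, and for multiplier modules on every normal variety. The threshold need not be the smallest root. On the quotient of a sufficiently large unimodular representation of a reductive group, it is the smallest root for all ideals exactly when the identity component of the group is a torus.
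\end{abstract}
\maketitle

\section{Introduction}

Two basic invariants of a function $f$ on a smooth complex variety are its Bernstein--Sato polynomial $b_f(s)$, which comes from a functional equation, and its multiplier ideals, which come from a resolution of singularities. The log canonical threshold of $f$ is the smallest root of $b_f(-s)$ (see \cite{Kol97}), and the jumping coefficients in $(0,1]$ are roots as well \cite{ELSV}. Budur, Musta\c{t}\u{a} and Saito defined the Bernstein--Sato polynomial of an ideal and extended both facts.

\begin{theorem}[{\cite[Theorem~2]{BMS06}}]\label{thm:BMS}
For a nonzero proper ideal $I$ on a smooth affine variety, the smallest root $\alpha_I$ of $b_I(-s)$ is the log canonical threshold of $I$, and $b_I(-s)$ vanishes at each jumping coefficient in $[\alpha_I,\alpha_I+1)$.
\end{theorem}

This statement makes sense on any normal variety, using Grothendieck's ring of differential operators and the multiplier ideals of de Fernex and Hacon \cite{dFH09}. Hsiao and Matusevich \cite{HM18} proposed to study it in that setting, and proved it for monomial ideals on normal toric varieties. \`Alvarez Montaner, Huneke and N\'u\~nez-Betancourt showed that $b_I$ exists on direct summands of polynomial rings, and asked about its relation to jumping coefficients \cite[Question~4.15]{AHN17}.

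The most general earlier answer known to us is due to \`Alvarez Montaner, Hern\'andez, Jeffries, N\'u\~nez-Betancourt, Teixeira and Witt \cite{AHJ22}. They treat arbitrary ideals in a klt direct summand of a polynomial ring under two further hypotheses: differential operators extend to the polynomial ring, and so do Cartier maps after reduction modulo large primes. In another direction, Dirks \cite{Dir25} proved an analog of Theorem~\ref{thm:BMS} for multiplier modules and a different polynomial, defined through the intersection complex Hodge module.

The arguments of \cite{HM18,AHJ22} transfer Theorem~\ref{thm:BMS} from a polynomial ring. Here we work on the singular variety itself, and need neither a polynomial ring nor any extension hypothesis.

\begin{notation}\label{not}
\begin{enumerate}
\item We work over $\CC$. Throughout, $X=\Spec R$ is a normal affine variety of dimension $d$, and $D_X$ is its ring of differential operators. It consists of the differential operators of the function field $\CC(X)$ that preserve $R$.
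\item We fix a proper ideal $I=\langle f_1,\dots,f_r\rangle$ with all $f_i\neq0$, and write $|f|^2=\sum|f_i|^2$. The polynomial $b_I(s)$ is recalled in Definition~\ref{def:b}. It is zero if there is no nontrivial functional equation, as for the maximal ideal of the cubic cone \cite{BGG72}.
\item A \emph{boundary} is a $\QQ$-divisor $\Delta\ge0$ with $K_X+\Delta$ $\QQ$-Cartier. The multiplier ideal $\cJ(X,tI)$ is the largest of the ideals $\cJ(X,\Delta,tI)$ \cite{dFH09}. A number $\lambda>0$ is a \emph{jumping coefficient} if $\cJ(X,tI)\neq\cJ(X,\lambda I)$ for all $t<\lambda$. The smallest one is denoted by $\lambda_I$.
\item The variety $X$ is of \emph{klt type} if $(X,\Delta)$ is klt for some boundary. In this case $\lambda_I$ is the log canonical threshold of $I$.
\item The \emph{anticanonical algebra} of $X$ is $\bigoplus_{m\ge0}H^0(X,\cO_X(-mK_X))$. It is finitely generated if $X$ is $\QQ$-Gorenstein, and by \cite{BCHM} if $X$ is of klt type.
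\end{enumerate}
\end{notation}

Our main result concerns all jumping coefficients.

\begin{theorem*}[Theorem~\ref{thm:main}]
Suppose that $b_I\ne0$ and that the anticanonical algebra of $X$ is finitely generated. Then every jumping coefficient of $(X,I)$ has the form $\alpha+j$, where $\alpha$ is a positive root of $b_I(-s)$ and $j\ge 0$ is an integer. If $X$ is of klt type or $\QQ$-Gorenstein, one can take $\alpha\ge\lambda_I$. In these two cases, every jumping coefficient in $[\lambda_I,\lambda_I+1)$ is therefore a root of $b_I(-s)$.
\end{theorem*}

This covers all ideals in all direct summands of polynomial rings (Corollary~\ref{cor:summand}). For multiplier modules we obtain the stronger conclusion on every normal variety (Theorem~\ref{thm:modules}), and normality cannot be dropped. For multiplier ideals, we have not been able to remove the finite generation hypothesis. The case left open concerns only varieties that are neither of klt type nor $\QQ$-Gorenstein.

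The remaining assertion of Theorem~\ref{thm:BMS}, that the threshold is the \emph{smallest} root, fails in general. Among large quotients it characterizes torus actions.

\begin{theorem*}[Theorem~\ref{thm:torus}]
Let $G\subseteq SL(V)$ be reductive, with $V$ $2$-large and with trivial principal isotropy, and let $X=V/\!\!/G$. Then $\lambda_I$ is the smallest root of $b_I(-s)$ for all $I$ if and only if the identity component of $G$ is a torus.
\end{theorem*}

On cones over Grassmannians the threshold can even be the largest root, arbitrarily far from the smallest (Example~\ref{ex:grass}). This is why our interval starts at $\lambda_I$.

The main theorem is proved by integration by parts, a method taken from \cite{Kol97,ELSV}. On a singular variety this requires knowing that differential operators preserve square integrable forms. We deduce this in Section~\ref{s:forms} from the semipositivity theorem of Campana and P\u{a}un.

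\section{Bernstein--Sato Polynomials on Normal Varieties}

We recall the definition from \cite[Section~2.10]{BMS06} and \cite{HM18}, and convert it into an equation for $|f|^{2s}$.

\begin{definition}\label{def:b}
Consider the polynomials $b\in\CC[s]$ for which there are finitely many $P_c\in D_X[s_1,\dots,s_r]$, indexed by vectors $c\in\ZZ^r$ with coordinate sum $1$, such that
\begin{equation}\label{eq:def}
b(s_1+\dots+s_r)\prod_if_i^{s_i}=\sum_cP_c\Big(\prod_{c_i<0}\binom{s_i}{-c_i}\prod_if_i^{s_i+c_i}\Big)
\end{equation}
for all $(s_1,\dots,s_r)\in\NN^r$. They form an ideal. The \emph{Bernstein--Sato polynomial} $b_I(s)$ is its monic generator, or zero if the ideal is zero.
\end{definition}

After division by $\prod f_i^{s_i}$, both sides of \eqref{eq:def} are polynomials in the $s_i$, so it is equivalent to read it as a formal identity. The polynomial $b_I$ does not depend on the generators \cite{AHJ22}; our proofs apply to any choice of them.

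For $k\ge1$, put
\[
b_{I,k}(s)=b_I(s)\,b_I(s+1)\cdots b_I(s+k-1).
\]
Elements of $D_X$ act on smooth functions on $X_{\rm reg}$ through holomorphic derivatives, so they commute with antiholomorphic functions.

\begin{lemma}\label{lem:equation}
For each $k\ge1$ there are finitely many $P_j\in D_X$ and $u_j,v_j\in\NN^r$, with $|u_j|-|v_j|=k$, such that
\[
b_{I,k}(s)\,|f|^{2s}=\sum_jP_j(G_{j,s})
\]
on $X_{\rm reg}\smallsetminus V(I)$ for all $s\in\CC$, where
\[
G_{j,s}=s(s-1)\cdots(s-|v_j|+1)\,f^{u_j}\bar f^{v_j}|f|^{2s-2|v_j|}.
\]
In particular, $|G_{j,s}|\le C(s)|f|^{2\re s+k}$ with $C(s)$ locally bounded.
\end{lemma}

\begin{proof}
Grade the Weyl algebra in $t_1,\dots,t_r$ by $\deg t_i=1$ and $\deg\partial_i=-1$, and let $\theta=\sum t_i\partial_i$. We claim that there are $P_j\in D_X$ and homogeneous operators $Q_j$ of degree $k$ with
\begin{equation}\label{eq:psi}
\big(b_{I,k}(\theta)\Psi\big)(f)=\sum_jP_j\big((Q_j\Psi)(f)\big)\qquad\text{for all }\Psi\in\CC[t].
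\end{equation}
For $k=1$ it suffices to check this on monomials, where it is \eqref{eq:def}. Indeed, multiplication by $s_i$ is the action of $t_i\partial_i$, and $\binom{s_i}{m}t_i^{s_i-m}=\partial_i^m(t_i^{s_i})/m!$. To pass from $k$ to $k+1$, apply \eqref{eq:psi} to $b_I(\theta+k)\Psi$, use $Q_jb_I(\theta+k)=b_I(\theta)Q_j$, and apply the case $k=1$ to $Q_j\Psi$.

We may assume that $Q_j=t^{u_j}\partial^{v_j}$. Taking $\Psi=(y\cdot t)^s$ with $y\in\CC^r$ and $s\in\NN$ gives
\[
b_{I,k}(s)(y\cdot f)^s=\sum_js(s-1)\cdots(s-|v_j|+1)\,y^{v_j}P_j\big(f^{u_j}(y\cdot f)^{s-|v_j|}\big).
\]
After division by $(y\cdot f)^s$ both sides are polynomials in $s$. Hence the identity holds for all $s\in\CC$ where $y\cdot f\ne0$. Since the $P_j$ treat antiholomorphic functions as constants, we may substitute $y=\bar f$.
\end{proof}

\section{Differential Operators and Square Integrable Forms}\label{s:forms}

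In this section we show that $D_X$ preserves square integrable top forms. We allow multivalued forms in order to handle the index of the canonical divisor.

\subsection{Multivalued forms}

A \emph{multivalued form} $\sigma$ is an $m$th root of a nonzero rational $m$-canonical form on $X$, for some $m\ge1$. In local coordinates, $\eta\in\CC(X)\sigma$ is written $g\,dx_1\wedge\dots\wedge dx_d$ with $g^m$ rational. For $P=\sum p_\gamma\partial^\gamma$, set
\[
\eta\cdot P=\sum(-\partial)^\gamma(p_\gamma g)\,dx_1\wedge\dots\wedge dx_d .
\]
This is the usual right action on top forms. It is independent of the coordinates, and makes $\CC(X)\sigma$ a right module over the differential operators of $\CC(X)$. The measure $|\eta|^2$ is single valued.

For a prime divisor $F$ on a normal variety birational to $X$, put
\[
A_F(\eta)=1+\tfrac1m\ord_F(\eta^m).
\]
If $U$ is a normal variety birational to $X$, we define
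\[
L^2(U,\sigma)=\{\eta\in\CC(X)\sigma\mid A_F(\eta)>0\text{ for every prime divisor $F$ over $U$}\}.
\]
This is an $\cO(U)$-module, unchanged by proper birational modifications of $U$. Its elements are those $\eta$ for which $|\eta|^2$ has locally finite mass on $U$.

An operator $P$ is \emph{logarithmic along $F$} if, at the generic point of $F$, it lies in the ring generated by the regular functions and the vector fields tangent to $F$. In that case $A_F(\eta\cdot P)\ge A_F(\eta)$ for all $\eta$.

\subsection{Logarithmic extension of differential operators}

Fix a projective birational morphism $\pi:Y\to X$, with reduced exceptional divisor $E$, such that
\begin{equation}\label{eq:model}
(Y,E)\text{ is $\QQ$-factorial dlt and }K_Y+E\in\overline{\rm Mov}(Y/X),
\end{equation}
where $\overline{\rm Mov}(Y/X)$ is the closed cone generated by the $\pi$-movable divisors. To obtain one, start from a log resolution and run the $(K+E)$-minimal model program over $X$ with ample scaling. After finitely many steps only flips occur. By \cite[Theorem~2.3]{Fuj11}, the program then terminates unless $K+E$ already lies in the movable cone. Either way we reach \eqref{eq:model}.

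We need two further published results.

\smallskip
\noindent\emph{Dlt pairs in codimension two} (\cite[Theorem~4.15]{KM98}, \cite[Section~9]{GKKP}). Away from a closed subset of $Y$ of codimension at least $3$, the pair $(Y,E)$ has one of two forms near each point of $E$. Either it is simple normal crossing with at most two branches, or it is analytically the quotient of $(\CC^d,\{x_1=0\})$ by $\mu_q$, acting with weights $(a,1,0,\dots,0)$ where $\gcd(a,q)=1$. We call these smooth pairs \emph{charts}. They are \'etale over $Y$ in codimension one. Each component $E_0$ of $E$ is normal, and $(K_Y+E)|_{E_0}=K_{E_0}+{\rm Diff}$ with $(E_0,{\rm Diff})$ log canonical. The coefficient of ${\rm Diff}$ is $1$ along a crossing and $1-1/q$ along a quotient locus.

\smallskip
\noindent\emph{Generic semipositivity} (\cite[Theorem~2.1]{CP15}; see also \cite{CP19}). Let $(S,B)$ be a projective log canonical pair with $K_S+B$ pseudoeffective, where the coefficients of $B$ are $1$ or of the form $1-1/q$. There is a finite normal cover $\nu:S'\to S$, ramified to an order divisible by $q$ over each component of coefficient $1-1/q$, with the following property. Let $\nu^*\Omega^1(S,B)$ be the bundle, defined outside codimension two, that is generated by the pullbacks of $dz_1/z_1^{\delta},dz_2,dz_3,\dots$ wherever $B=\delta\{z_1=0\}$. Then its quotients have nonnegative degree with respect to $\nu^*H$, for any ample $H$. By the Mehta--Ramanathan theorem, it is therefore nef on a general complete intersection curve of high multiples of $\nu^*H$.

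\smallskip
For cones, the idea of constraining differential operators through the positivity of the tangent bundle of the base appears in \cite{Hsi15,Mal21}.

\begin{proposition}\label{prop:log}
Every $P\in D_X$ is logarithmic along every component of $E$.
\end{proposition}

\begin{proof}
Let $n$ be the order of $P$. For each component $E_i$ of $E$, with local equation $z_i$ at its generic point, let $\rho_i\ge0$ be the least integer such that $z_i^{\rho_i}P$ is logarithmic along $E_i$. Suppose that $\Theta=\sum\rho_iE_i$ is nonzero.

We first find a curve on which $\Theta$ is negative. Let $e\le d-2$ be the dimension of $\pi({\rm Supp}\,\Theta)$, and let $H$ be very ample on $Y$. Cut $Y$ by the pullbacks of $e$ general hyperplane sections of $X$ and by $d-e-2$ general members of $|H|$. The result is a normal surface, generically finite over its image in $X$. On it, $\Theta$ restricts to a nonzero divisor contracted by $\pi$, which has negative self-intersection. Hence some component $E_0$ of $\Theta$ satisfies $\dim\pi(E_0)=e$ and
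\[
\Theta\cdot H^{d-e-2}\cdot S<0,
\]
where $S$ is a general fiber of the Stein factorization $E_0\to Z$ of $E_0\to\pi(E_0)$.

Take $S$ very general and put $B={\rm Diff}|_S$. The pair $(S,B)$ is projective and log canonical. Moreover, $K_S+B=(K_Y+E)|_S$ is pseudoeffective by \eqref{eq:model}, since a movable divisor is linearly equivalent to an effective divisor not containing $E_0$. Let $\nu:S'\to S$ be as above, and let $C\subseteq S'$ be a general complete intersection curve of high multiples of $\nu^*H$. Then $\nu(C)$ is covered by charts, $\nu^*\Omega^1(S,B)|_C$ is nef, and $\nu^*\Theta\cdot C<0$.

By the condition on ramification, $C\to Y$ lifts locally to the charts. On the charts consider the line bundle $\cO(\Theta)$, the logarithmic tangent bundle, and the locally free left $\cO$-module of logarithmic operators of order at most $n$. Their pullbacks glue to bundles $\cL$, $\cT$ and $\cD$ on $C$, with $\deg\cL<0$.

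The bundle $\cT^*$ is an iterated extension of $\cO_C$, $\nu^*\Omega^1(S,B)|_C$ and $\cO_C^{\oplus e}$. The first piece comes from the residue along $E_0$. The other two come from the relative logarithmic cotangent sequence of $E_0\to Z$ in the charts. That sequence is exact along $S$, by generic smoothness applied to $E_0$ and to the components of ${\rm Diff}$. (In a quotient chart, $z=x_2^q$ is a coordinate on $E_0$ and $dx_2=dz/(qz^{1-1/q})$.) It follows that $\cT^*$ is nef. Since $\cD$ is filtered with quotients ${\rm Sym}^j\cT$, the bundle $\cD^*$ is nef as well.

A prime divisor of $Y$ outside $E$ is a prime divisor of $X$, so $P$ is regular along it. By Hartogs' theorem, $P$ is on each chart a logarithmic operator with coefficients in $\cO(\Theta)$. As such it does not vanish at a general point of $E_0$, because $\rho_0>0$ is minimal. We obtain a nonzero map $\cD^*\to\cL$ from a nef bundle to a line bundle of negative degree, which is impossible.
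\end{proof}

\begin{corollary}\label{cor:stable}
Let $U\subseteq Y$ be open, and let $\sigma$ be a multivalued form whose divisor on $U$ has integer coefficients outside $E$. Then $L^2(U,\sigma)\cdot D_X\subseteq L^2(U,\sigma)$. In particular, $L^2(X,\sigma)$ is a right $D_X$-module whenever $\dv_X(\sigma)$ has integer coefficients.
\end{corollary}

\begin{proof}
Membership in $L^2(U,\sigma)$ can be tested on the prime divisors of $U$ itself. Indeed, if $A_F(\eta)>0$ for all of these, then $-\dv_U(\eta)\le(1-\varepsilon)E$ for some $0<\varepsilon<1$. Since $(Y,(1-\varepsilon)E)$ is $\QQ$-factorial and klt, all log discrepancies of $(U,-\dv_U(\eta))$ are positive. These log discrepancies are the numbers $A_F(\eta)$.

Now let $\eta\in L^2(U,\sigma)$ and $P\in D_X$. If $F$ is a component of $E$ meeting $U$, then $A_F(\eta\cdot P)\ge A_F(\eta)>0$ by Proposition~\ref{prop:log}. At a general point of any other prime divisor of $U$, both $P$ and the branches of $\eta$ are holomorphic, and so is $\eta\cdot P$. The last assertion is the case $U=Y$.
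\end{proof}

\section{Roots and Jumping Coefficients}\label{s:roots}

\subsection{A criterion for roots}

In this subsection, $U\to X$ is a birational morphism from a normal affine variety, and $\sigma$ is a multivalued form. For nonzero $\eta\in L^2(U,\sigma)$, put
\[
\lambda(\eta)=\inf_F\frac{A_F(\eta)}{\ord_F(I)},
\]
where $F$ runs over the prime divisors over $U$ with $\ord_F(I)>0$. We set $\lambda(0)=\infty$, and write $\Lambda(U,\sigma)$ for the set of finite values of $\lambda$.

On a fixed log resolution of $U$, $I$ and $\sigma$, every such $\eta$ is locally a holomorphic multiple of $\prod y_i^{A_i-1}dy$, where $A_i=A_{\{y_i=0\}}(\eta)$. The infimum is therefore attained on that resolution, and $\Lambda(U,\sigma)$ consists of positive rational numbers with bounded denominators. For real $s$, the measure $|f|^{2s}|\eta|^2$ is locally finite on $U$ if and only if $s>-\lambda(\eta)$.

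Embed $U$ as a closed subvariety of an affine space with coordinates $z_i$, and let $\phi$ be a smooth compactly supported function on that space. With $\ad_i(P)=z_iP-Pz_i$, we have the finite expansion
\begin{equation}\label{eq:leibniz}
(\phi\eta)\cdot P=\sum_\gamma\frac{\partial_z^\gamma\phi}{\gamma!}\;\eta\cdot\ad^\gamma(P).
\end{equation}
For polynomial $\phi$ this is Taylor's formula. The general case follows because, at each point, both sides depend only on finitely many holomorphic derivatives of $\phi$.

The next lemma says that the singular locus contributes no boundary terms. Its proof is the standard regularization of principal values by analytic continuation.

\begin{lemma}\label{lem:parts}
Given $0\neq\eta\in L^2(U,\sigma)$ and $P\in D_X$, there is an integer $N$ such that
\[
\int_U\phi\,P(G)\,|\eta|^2=\int_UG\,\frac{(\phi\eta)\cdot P}{\eta}\,|\eta|^2
\]
for every function $G$ of class $C^N$ on the ambient space for which both integrals converge absolutely.
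\end{lemma}

\begin{proof}
Choose $0\ne h\in\cO(U)$ such that $U_h$ is smooth, $P$ is regular on $U_h$, and $\eta$ has no zeros or poles there. Let $W\to U$ be a log resolution of $h$ that is an isomorphism over $U_h$. Write
\[
h^\tau Ph^{-\tau}=P+\sum_{l\ge1}\tau^lQ_l,
\]
a finite sum with $Q_l$ regular on $U_h$. By \eqref{eq:leibniz}, $((\phi\eta)\cdot Q_l)/\eta=h^{-e}\psi_l$, where $e\in\NN$ depends only on $P$ and $\eta$, and $\psi_l$ is smooth with compact support on $W$.

If $\re\tau\gg0$, then $|h|^{2\tau}$ vanishes to high order on $W\smallsetminus U_h$. Ordinary integration by parts gives
\begin{equation}\label{eq:tau}
\int|h|^{2\tau}\phi\,P(G)|\eta|^2-\int|h|^{2\tau}G\,\frac{(\phi\eta)\cdot P}{\eta}|\eta|^2=\sum_{l\ge1}\tau^l\Phi_l(\tau),
\end{equation}
where $\Phi_l(\tau)=\int|h|^{2\tau}h^{-e}\psi_lG\,|\eta|^2$.

We claim that $\Phi_l$ extends holomorphically to $\re\tau>-\delta$ for some $\delta>0$. By a partition of unity on $W$, it is a finite sum of integrals
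\[
\int_{\CC^d}\prod_i|y_i|^{2(n_i\tau+a_i)}y_i^{-en_i}\,\chi_\tau(y)\,dV(y).
\]
Here $n_i\in\NN$, and $a_i>-1$ because $\eta\in L^2(U,\sigma)$. The function $\chi_\tau$ is of class $C^N$, has fixed compact support, and is entire in $\tau$. For $N$ large we can integrate by parts $en_i$ times in each $\bar y_i$. The integral becomes
\[
\pm\prod_i\prod_{p=1}^{en_i}\frac1{n_i\tau+a_i+p}\int_{\CC^d}\prod_i|y_i|^{2(n_i\tau+a_i)}\Big(\frac{\bar y_i}{y_i}\Big)^{en_i}\Big(\prod_i\partial_{\bar y_i}^{en_i}\Big)\chi_\tau\,dV(y),
\]
and the claim follows from $a_i>-1$.

The left side of \eqref{eq:tau} is holomorphic for $\re\tau>0$, so \eqref{eq:tau} holds there. Letting $\tau$ decrease to $0$ and using dominated convergence proves the lemma.
\end{proof}

\begin{proposition}\label{prop:root}
Suppose that $b_I\neq0$ and that $L^2(U,\sigma)$ is stable under $D_X$. Let $\lambda\in\Lambda(U,\sigma)$ and $\lambda_0=\min\Lambda(U,\sigma)$. Then there is an integer $j\ge0$ such that $\lambda-j$ is a root of $b_I(-s)$ and $\lambda-j\ge\lambda_0$.
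\end{proposition}

\begin{proof}
Write $\lambda=\lambda(\eta)$, and put
\[
k=\lfloor\lambda-\lambda_0\rfloor+1,\qquad\varepsilon=\tfrac12(\lambda_0+k-\lambda)>0.
\]
It suffices to show that $b_{I,k}(-\lambda)=0$.

On a log resolution of $U$, $I$ and $\eta$, choose a point lying on $\ell\ge1$ prime divisors $F$ with $A_F(\eta)=\lambda\ord_F(I)$. Take $\phi\ge0$, positive at the image of this point. The function
\[
Z(s)=\int_U\phi\,|f|^{2s}|\eta|^2
\]
is holomorphic for $\re s>-\lambda$. Integrating over a polydisc around the chosen point gives a constant $c>0$ such that
\begin{equation}\label{eq:pole}
Z(s)\ge c\,(s+\lambda)^{-\ell}\qquad\text{as $s$ decreases to $-\lambda$.}
\end{equation}

Let $P_j$ and $G_{j,s}$ be as in Lemma~\ref{lem:equation}. The forms $\eta_{j,\gamma}=\eta\cdot\ad^\gamma(P_j)$ lie in $L^2(U,\sigma)$, since this module is stable under both $D_X$ and $\cO(U)$. Hence $\lambda(\eta_{j,\gamma})\ge\lambda_0$. Consider
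\[
\widetilde Z(s)=\sum_{j,\gamma}\int_U\frac{\partial_z^\gamma\phi}{\gamma!}\,G_{j,s}\,\frac{\eta_{j,\gamma}}{\eta}\,|\eta|^2 .
\]
With $x=\re s$, we have
\[
|f|^{2x+k}\Big|\frac{\eta_{j,\gamma}}{\eta}\Big|\,|\eta|^2\le|f|^{2(x+k-\varepsilon)}|\eta_{j,\gamma}|^2+|f|^{2(x+\varepsilon)}|\eta|^2 .
\]
If $x>-\lambda-\varepsilon$, then $x+k-\varepsilon>-\lambda_0$ and $x+\varepsilon>-\lambda$, so both terms on the right are locally finite. Thus $\widetilde Z$ converges absolutely and is holomorphic for $\re s>-\lambda-\varepsilon$.

For real $s\gg0$, the functions $G_{j,s}$ are as differentiable as Lemma~\ref{lem:parts} requires. That lemma, together with Lemma~\ref{lem:equation} and \eqref{eq:leibniz}, gives
\[
b_{I,k}(s)Z(s)=\widetilde Z(s).
\]
By analytic continuation this holds for $\re s>-\lambda$. The right side is bounded near $-\lambda$, so \eqref{eq:pole} shows that $(s+\lambda)^\ell$ divides $b_{I,k}(s)$.
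\end{proof}

\subsection{Multiplier modules}

Let $\mu:W\to X$ be a log resolution with $I\cO_W=\cO_W(-D)$. The multiplier modules of $I$ are $\cJ(\omega_X,tI)=\mu_*\cO_W(K_W-\lfloor tD\rfloor)$.

\begin{theorem}\label{thm:modules}
Let $X$ be any normal affine variety and suppose that $b_I\ne0$. Let $\lambda_0$ be the smallest jumping coefficient of the modules $\cJ(\omega_X,tI)$. Then each of their jumping coefficients has the form $\alpha+j$, where $\alpha\ge\lambda_0$ is a root of $b_I(-s)$ and $j\ge0$ is an integer. In particular, those in $[\lambda_0,\lambda_0+1)$ are roots of $b_I(-s)$.
\end{theorem}

\begin{proof}
Let $\sigma$ be a nonzero rational $d$-form. Then $\cJ(\omega_X,tI)=\{\eta\in L^2(X,\sigma)\mid\lambda(\eta)>t\}$, so the set of jumping coefficients is $\Lambda(X,\sigma)$. Apply Corollary~\ref{cor:stable} and Proposition~\ref{prop:root}.
\end{proof}

\begin{example}
The cusp, whose Bernstein--Sato polynomial is studied in \cite{AHJ22}, shows that normality is needed. The operator $P=\partial^2-2x^{-1}\partial$ preserves $\CC[x^2,x^3]$, and $P(x^{2s+2})=(2s+2)(2s-1)x^{2s}$. So for $I=\langle x^2\rangle$ the roots of $b_I(-s)$ lie in $\{1,-\frac12\}$, while the multiplier modules $x^{\lfloor2t\rfloor}\CC[x]\,dx$ first jump at $\frac12$.
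\end{example}

\subsection{Multiplier ideals}

Suppose that the anticanonical algebra of $X$ is finitely generated, and let $p:X'\to X$ be its $\rm Proj$. Then $X'$ is normal, $p$ is a small projective birational morphism, and $-K_{X'}$ is $\QQ$-Cartier and ample \cite[Lemma~6.2]{KM98}. The following description is known (see \cite{CEMS}); we include the short proof.

\begin{lemma}\label{lem:small}
We have $\cJ(X,tI)=p_*\cJ(X',tI)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
If $\Delta$ is a boundary with strict transform $\Delta'$, then $K_{X'}+\Delta'=p^*(K_X+\Delta)$. Hence
\[
\cJ(X,\Delta,tI)=p_*\cJ(X',\Delta',tI)\subseteq p_*\cJ(X',tI).
\]
Now let $m\Delta'$ be a general member of a base point free system $|-mK_{X'}|$ with $m\ge2$. Then $p_*\Delta'$ is a boundary, and the inclusion is an equality by Bertini's theorem.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $b_I\ne0$ and that the anticanonical algebra of $X$ is finitely generated.
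\begin{enumerate}
\item Every jumping coefficient of $(X,I)$ has the form $\alpha+j$, where $\alpha$ is a positive root of $b_I(-s)$ and $j\ge0$ is an integer. In particular, if $\alpha_I$ is the smallest positive root, then $\alpha_I\le\lambda_I$ and every jumping coefficient less than $\alpha_I+1$ is a root.
\item If $X$ is of klt type or $\QQ$-Gorenstein, one can take $\alpha\ge\lambda_I$ in {\rm(1)}. In particular, every jumping coefficient in $[\lambda_I,\lambda_I+1)$, including $\lambda_I$, is a root of $b_I(-s)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Cover $X'$ by finitely many affine open sets $U$, each carrying a multivalued form $\sigma_U$ with $\dv_U(\sigma_U)=0$. The numbers $A_F(\sigma_U)$ are the log discrepancies of $U$, so
\[
\cJ(U,tI)\,\sigma_U=\{\eta\in L^2(U,\sigma_U)\mid\lambda(\eta)>t\}.
\]
Hence the jumping coefficients of $(X',I)$ form the set $\Lambda=\bigcup_U\Lambda(U,\sigma_U)$. By Lemma~\ref{lem:small}, $\Lambda$ contains all jumping coefficients of $(X,I)$.

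Since $p$ is small, $\cO(U)$ is an intersection of localizations of $R$ at primes of height one. Therefore $D_X\subseteq D_U$. Corollary~\ref{cor:stable}, applied with $U$ in place of $X$, shows that $L^2(U,\sigma_U)$ is stable under $D_X$. By Proposition~\ref{prop:root}, every element of $\Lambda$ has the form $\alpha+j$ with $b_I(-\alpha)=0$, $j\in\NN$ and $\alpha\ge\min\Lambda>0$. This proves (1).

For (2) it remains to see that $\min\Lambda=\lambda_I$. If $X$ is $\QQ$-Gorenstein, then $X'=X$. If $X$ is of klt type, then $1\in\cJ(X,tI)$ exactly for $t<\lambda_I$. By Lemma~\ref{lem:small}, these are exactly the $t$ for which $\cJ(X',tI)=\cO_{X'}$.
\end{proof}

\begin{remark}
The interval in (2) cannot be closed on the right: the ideal of a point of $\CC^d$ has $b_I(s)=s+d$ and jumps at $d+1$. When $X$ is of klt type, taking $\eta=\sigma_U$ in the proof of Proposition~\ref{prop:root} also bounds the multiplicity. If $\ell$ divisors computing the threshold meet on a log resolution of $(X',I)$, then $(s+\lambda_I)^\ell$ divides $b_I(s)$.
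\end{remark}

\begin{corollary}\label{cor:summand}
Let $R$ be a finitely generated subalgebra of a polynomial ring over $\CC$ that is a direct summand as an $R$-module. For every nonzero proper ideal $I$ of $R$, the polynomial $b_I$ is nonzero, and $b_I(-s)$ vanishes at the log canonical threshold $\lambda_I$ and at every jumping coefficient in $[\lambda_I,\lambda_I+1)$.
\end{corollary}

\begin{proof}
Composing a functional equation in the polynomial ring with the retraction onto $R$ shows that $b_I\ne0$ \cite{AHN17}. By \cite{Zhu24}, $\Spec R$ is of klt type, so Theorem~\ref{thm:main} applies.
\end{proof}

On a log canonical variety that is not klt, the threshold is not defined as a jumping coefficient. It is nevertheless a root.

\begin{proposition}
If $X$ is $\QQ$-Gorenstein and log canonical and $b_I\neq0$, then $c=\sup\{t\mid(X,tI)\text{ is log canonical}\}$ is a root of $b_I(-s)$.
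\end{proposition}

\begin{proof}
Let $(Y,E)$ be as in \eqref{eq:model}. The divisor $K_Y+E-\pi^*K_X$ is effective, exceptional and in the movable cone, so it is zero \cite[Lemma~4.2]{Fuj11}. Thus $c=\lct(Y,E;I)$.

For rational $0<\varepsilon<1$, let $c_\varepsilon=\lct(Y,(1-\varepsilon)E;I)$. Choose an affine open set $U\subseteq Y$ on which this threshold is attained and which carries a multivalued form $\sigma$ with $\dv_U(\sigma)=-(1-\varepsilon)E$. Then $L^2(U,\sigma)=\cO(U)\sigma$ and $\min\Lambda(U,\sigma)=c_\varepsilon$. By Corollary~\ref{cor:stable} and Proposition~\ref{prop:root}, $b_I(-c_\varepsilon)=0$. Computing on a fixed log resolution shows that $c_\varepsilon\to c$ as $\varepsilon\to0$.
\end{proof}

\section{The Smallest Root on Quotient Varieties}

Let $G\subseteq SL(V)$ be a reductive group with identity component $G^0$. Put $n=\dim V$ and $X=V/\!\!/G$, and assume that $\dim X>0$ and that:
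\begin{enumerate}
\item[(a)] the complement of the open set $V^\circ$ of points with closed orbit and trivial stabilizer has codimension at least $2$;
\item[(b)] for each $j\ge1$, the points with $j$-dimensional stabilizer form a set of codimension at least $j+2$.
\end{enumerate}
In the terminology of \cite{Sch95}, $V$ is $2$-large with trivial principal isotropy. Schwarz proves there that every element of $D_X$ is then the restriction of an invariant differential operator on $V$. Lifting operators and applying the Reynolds operator carry equation \eqref{eq:def} between $X$ and $V$. So $b_I$ is the Bernstein--Sato polynomial of $I\cO_V$, as in \cite{AHJ22}. By Theorem~\ref{thm:BMS} and Corollary~\ref{cor:summand}, the smallest root $\alpha_I$ of $b_I(-s)$ satisfies
\begin{equation}\label{eq:alpha}
\alpha_I=\lct(V,I\cO_V)\le\lambda_I .
\end{equation}

The quotient map $V^\circ\to X^\circ$ is a principal $G$-bundle. Its base has complement of codimension at least $2$, since a divisor in $X\smallsetminus X^\circ$ would produce one in $V\smallsetminus V^\circ$. Contract the volume form $dx$ of $V$ with a basis of the Lie algebra of $G$. The result transforms under $G$ by the determinant of the adjoint representation, a character of finite order. It therefore descends to a multivalued form $\sigma$ on $X$ with $\dv_X(\sigma)=0$, homogeneous of degree $n$ for the scaling of $V$. In particular, $X$ is $\QQ$-Gorenstein. Being of klt type, it is klt.

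\begin{lemma}\label{lem:lct}
If $f_1,\dots,f_r$ are homogeneous invariants of degree $N$ whose only common zero on $X$ is the vertex, then $\lambda_I=n/N$.
\end{lemma}

\begin{proof}
The measure $|f|^{-2t}|\sigma|^2$ is locally finite away from the vertex, and homogeneous of degree $2(n-Nt)$. Its masses on the shells $\{2^{-j-1}\le|f|<2^{-j}\}$ form a geometric series, which converges exactly when $t<n/N$.
\end{proof}

\begin{theorem}\label{thm:torus}
Under the assumptions above, $\alpha_I=\lambda_I$ for every nonzero proper ideal $I$ on $X$ if and only if $G^0$ is a torus.
\end{theorem}

\begin{proof}
Suppose that $G^0$ is a torus of dimension $q$. Choose coordinates $x_i$ on which it acts diagonally, with the weights of $x_1,\dots,x_q$ linearly independent. Up to a nonzero constant,
\[
dx=\sigma\wedge d\log x_1\wedge\dots\wedge d\log x_q .
\]
Let $F$ be a prime divisor over $V$. The restriction of $\ord_F$ to $\CC(X)$ has a center on a log resolution of $(X,I)$. Near that center there are coordinates $y_i$ in which $I$ is generated by $\prod y_i^{N_i}$, and $\sigma$ is a unit multiple of $\prod y_i^{A_i}\,d\log y_1\wedge\dots\wedge d\log y_d$, with $A_i\ge\lambda_IN_i$. A wedge product of logarithmic differentials has at most a simple pole along $F$. Hence
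\[
A_F(dx)\ge\sum_iA_i\ord_F(y_i)\ge\lambda_I\ord_F(I).
\]
Thus $\lct(V,I\cO_V)\ge\lambda_I$, and equality holds in \eqref{eq:alpha}.

Now suppose that $G^0$ is not a torus, and take $I$ as in Lemma~\ref{lem:lct}. Choose a noncentral one-parameter subgroup of $G^0$, and coordinates $x_i$ on which it acts with weights $w_i$. Then $\sum w_i=0$. For an integer $a\gg0$, let $v$ be the monomial valuation with $v(x_i)=a+w_i$. Its log discrepancy is $na$. Every monomial of an invariant has weight zero, so $v(I)=Na$.

If $\alpha_I=\lambda_I=n/N$, then the pair $(V,\frac nNI\cO_V)$ is log canonical, and all $G^0$-translates of $v$ have log discrepancy zero with respect to it. A log canonical pair has only countably many integer valued divisorial valuations of log discrepancy zero, since they are all monomial on a fixed log resolution. On the other hand, $v$ determines the weight filtration of $V^*$. Because the one-parameter subgroup is not central, some root space of $G^0$ lowers the weights, and so does not preserve this filtration. The orbit of the filtration in the flag variety therefore has positive dimension, and $v$ has uncountably many translates. This contradiction shows that $\alpha_I<\lambda_I$.
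\end{proof}

\begin{example}\label{ex:grass}
Let $SL_k$ act on $k\times m$ matrices, with $m\ge2k\ge4$. The matrices of rank $k$ have closed orbits and trivial stabilizers. For $j\ge1$, those of rank $k-j$ have stabilizers of dimension $kj-1$ and form a set of codimension $j(m-k+j)\ge kj+1$. So (a) and (b) hold, and $X$ is the cone over the Grassmannian of $k$-planes in $\CC^m$.

Let $I$ be the ideal of the vertex, generated by the maximal minors. Lemma~\ref{lem:lct} gives $\lambda_I=km/k=m$, while by \cite[Theorem~4.1]{LRWW}
\[
b_I(s)=(s+m-k+1)(s+m-k+2)\cdots(s+m).
\]
The log canonical threshold is a root of $b_I(-s)$, in accordance with Theorem~\ref{thm:main}, but it is the largest one. It exceeds $\alpha_I$ by $k-1$, and the interval $[\alpha_I,\alpha_I+1)$ contains no jumping coefficient.
\end{example}

\end{document}
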